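# The Open Quantum Abstract Machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper proves that a matrix-free semantics of quantum communication can be exact against arbitrary quantum attackers. We give an open version, with equality tests, of the Quantum Abstract Machine of Li, Chang, Cleaveland, Zhu and Wu. Let registers have $N$ qubits and fix the number of interactions. If two protocols are abstractly equivalent, every quantum environment distinguishes them with advantage $O(4^{-N})$. If they are not, a short program built from teleportation primitives distinguishes them with constant advantage, which is $1-O(4^{-N})$ when the protocols have no probabilistic choice. For such protocols without replication, equivalence is coNP-complete. The results extend to all Clifford operations, and a weaker dichotomy holds for arbitrary gates.

## 1 Introduction

Teleportation [6] lets distant parties exchange quantum data using entanglement and classical messages. It underlies hybrid classical-quantum networks, whose protocols must work even when links or routers are hostile.

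Quantum process calculi [9, 15, 23] describe these protocols through quantum states, whose size is exponential in the number of qubits. The Quantum Abstract Machine (QAM) of Li et al. [20] replaces states by symbolic messages and abstracts from register size. Its authors establish no-cloning and non-relocation properties, and outline a proof that compiled circuits can match each abstract step. This leaves open whether a protocol that is correct in the machine is correct in the physical world. A real attacker can use any gate, tamper with a single qubit, or try several attacks in superposition. The symbolic quantum attacker of Hirschi [17] has the same gap: as he notes, it can both miss attacks and report false ones.

We close this gap for the *Open Quantum Abstract Machine* (OQAM). It reformulates the QAM's channel operations and adds tests, probabilistic choice and ports to an environment. Our contributions are as follows.

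- We give the OQAM a semantics in which all data are sums of names. Its no-cloning and non-relocation theorems constrain the information in whole runs (Section 3).
- We prove **full abstraction**: abstract equivalence coincides with asymptotic indistinguishability by all quantum environments (Theorem 9). Without probabilistic choice, the best advantage tends to 0 or to 1. To our knowledge, this is the first soundness and completeness theorem for a symbolic protocol equivalence with quantum messages and active quantum attackers.
- We show that trace refinement is also exact, determine the complexity of equivalence, and treat arbitrary gates (Theorems 10–12). Counterexamples show that several natural strengthenings are false (Theorem 13).

## 2 Overview

We first explain the data design and the main difficulty. Background is in Appendix A.

### 2.1 Motivating Example and the OQAM Data Design

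A *term* is an element of the $\mathbb F_2$-vector space whose basis is an infinite set of names. Following [20], we write $\odot$ for addition, $\circ$ for zero, and $c.t$ for a quantum resource $c$ with content $t$. Creating a quantum channel gives its two ends the same fresh name. Decoding two resources consumes them and returns their sum as a classical message. Encoding adds a message to a resource.

**Example 1 (Teleportation).** Alice holds a resource with content $e$ and creates a channel with Bob, with ends $c.n$ and $d.n$. She decodes her two resources and obtains the classical residue $e\odot n$. Bob encodes it into $d$, whose content becomes $n\odot e\odot n=e$.

This bookkeeping is the known analogy between teleportation and the one-time pad [12], as in Spekkens's toy theory [21]. What we prove is that it remains exact when the other party may use all of quantum mechanics.

### 2.2 Quantum Environments are Different from Abstract Ones

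Classical soundness proofs usually map almost every concrete run to an abstract one [13]. Superposition obstructs this. Theorem 13 gives a game that a quantum environment wins with probability $5/8$, while no abstract one exceeds $1/2$.

We therefore decompose the protocol and leave the attacker arbitrary. A failed test is "no test" minus "a passed test", so a protocol is a signed sum of straight-line paths. Each path can be forced either with certainty or with probability at most $4^{-N}$. To each path of the first kind we attach an abstract observer, and we show that these observers accept these paths in a triangular pattern. Hence either the forcible paths of two protocols cancel exactly, or an abstract observer sees the difference.

## 3 The OQAM Semantics

### 3.1 The OQAM Operation Design

Let $x$ range over message variables, $c,d$ over resource variables, $a$ over private channels and $\ell$ over ports.

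$$
\begin{array}{lrcl}
\text{Message}&\iota&::=&\circ\mid x\mid\iota\odot\iota\\
\text{Action}&A&::=&\nu(c,d)\mid c\triangleleft\iota\mid(c,d)\triangleright(x)\mid\nu_a c\mid a!\iota\mid a?(x)\\
\text{Guard}&G&::=&\ell\mid\ell!\iota\mid\ell?(x)\mid\ell!c\mid\ell?(c)\\
\text{Process}&R&::=&A.R\mid\mathsf{if}\ \iota=\circ\ \mathsf{then}\ R\ \mathsf{else}\ R\mid R\oplus_pR\mid\sum_iG_i.R_i\mid{!G.R}
\end{array}
$$

The first three actions are *local*. The conditional is a *test*, and $\oplus_p$ is a hidden *coin* of rational bias $p$. The empty sum is $0$, and we omit $\mathsf{else}\ 0$. Each port is used with one fixed form of guard.

A *configuration* $P$ is a finite list of membranes $\{\!|R|\!\}$ with closed processes, each at a location. Decoding and output consume a resource variable, which may not occur afterwards. The two arguments of a decoding are distinct, and a replicated process has no free resource variables. Resources may be abandoned.

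The rules for data are as follows, with $n$ fresh.

$$
\begin{array}{lrcl}
\text{Cohere}&\{\!|\nu_ac.R|\!\},\{\!|\nu_ad.R'|\!\}&\to&\{\!|R,c.n|\!\},\{\!|R',d.n|\!\}\\
&\{\!|\nu(c,d).R|\!\}&\to&\{\!|R,c.n,d.n|\!\}\\
\text{Encode}&\{\!|c\triangleleft\iota.R,\ c.t|\!\}&\to&\{\!|R,\ c.(t\odot\iota)|\!\}\\
\text{Decode}&\{\!|(c,d)\triangleright(x).R,\ c.t,\ d.t'|\!\}&\to&\{\!|R[(t\odot t')/x]|\!\}\\
\text{Com}&\{\!|a!\iota.R|\!\},\{\!|a?(x).R'|\!\}&\to&\{\!|R|\!\},\{\!|R'[\iota/x]|\!\}
\end{array}
$$

Other resources are unchanged. A test takes its first branch exactly when its term is zero. The abbreviation $\mathsf{fresh}\ x$ creates two channels locally and decodes one end of each into $x$.

These rules, tests and coins are the *internal steps*. They run in lexicographic order of membrane positions until none is enabled. This terminates because each step consumes syntax.

The environment then *requests* a port. If a guard is waiting at that port, the request is *granted* and the leftmost such guard fires. A sum is replaced by the chosen continuation. A replication appends a copy of its continuation to the list, at the same location. If no guard is waiting, the request is *refused* and nothing changes. The environment learns the answer, and then the message or resource, if any, is transferred. A *trace* is a sequence of requests with their answers.

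Ports model users, public links and corrupted parties. Guards without data give the environment control of scheduling, and coins model link failures.

The OQAM is not the QAM verbatim. We fuse quantum encoding with the decoding that follows it, guard choice and replication, and omit blank resources and membrane splitting. We also drop the airlock equation, which together with commutativity of $\odot$ moves content between the ends of a channel without communication.

**Definition 2 (Observer).** An observer is a finite closed sequential program made of local actions, tests and requests, with leaves $\mathsf{accept}$ and $\mathsf{reject}$. A request has one continuation for each answer. Observers obey the same rules for resources as processes. We write $\Pr_{\rm abs}[O,P]$ for the probability, over the coins of $P$, that $O$ accepts.

**Theorem 3 (No-cloning).** At any point of a run with an observer, let $K$ be the span of the terms decoded so far. No resource has its content in $K$. Each resource has exactly one partner, possibly abandoned, whose content is congruent to its own modulo $K$.

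An unknown quantum message is one end of a channel whose other end is kept as a reference. So exactly one resource carries the message, even up to a classical mask, and no classical value does.

**Theorem 4 (Non-Relocation).** Divide the locations into a left and a right side, and consider a run in which no data passes through ports. Suppose $j$ distinct names were created within the left side, and each is now the content of a resource on both sides. Then the run created at least $j$ channels between the sides and sent at least $j$ messages from left to right.

Teleportation attains both bounds. The proofs are in Appendix B.1.

### 3.2 The Physical Semantics

At *bandwidth* $N$, a resource is a register of $N$ qubits and a message lies in $(\mathbb F_2^2)^N$. Each of the $N$ positions is a *lane*. Cohere prepares $N$ Bell pairs, Encode applies the Pauli operator indexed by the message, and Decode is a Bell measurement in each lane. A test asks whether the whole message is zero. Control is unchanged.

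A *quantum environment* has a private memory of any finite dimension. It uses arbitrary quantum instruments to choose requests, process data and decide whether to accept. It may depend on $N$ and need not respect lanes. We write $\Pr_N[\mathcal E,P]$ for its acceptance probability. Each observer is a quantum environment at every bandwidth.

**Theorem 5 (Adequacy).** If every abstract run of an observer $O$ with $P$ executes at most $j$ tests, then $|\Pr_N[O,P]-\Pr_{\rm abs}[O,P]|\le j\,4^{-N}$.

The proof is in Appendix B.1.

### 3.3 Case Study: Swaps and Residues

**Example 6 (Entanglement Swap).** Alice holds $c.n$, a router holds $c'.n$ and $d'.n'$, and Bob holds $d.n'$. The router decodes and sends $n\odot n'$. Bob encodes it and obtains $d.n$, so he shares a channel with Alice.

**Example 7 (Reusing a Residue).** Can the classical residue of a teleportation serve as a password? Consider

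$$\mathsf{in}?(c').\,\nu(c,d).\,(c',c)\triangleright(x).\,\underline{d\triangleleft x}.\,\mathsf{out}!d.\,\mathsf{guess}?(z).\,\mathsf{if}\ x\odot z=\circ\ \mathsf{then}\ \mathsf{win}.0.$$

The name $n$ created by $\nu(c,d)$ occurs in $x$ but in no term that an observer obtains, so $\mathsf{win}$ is never granted. Theorem 10 transfers this conclusion to all quantum environments. Without the underlined correction, an observer supplies one end of a channel, decodes the other end with the output, and obtains $x$.

## 4 Extending the OQAM to Quantum Gates

A *gate action* consumes some resources, reads some messages, and binds new resources and messages. It applies one fixed trace-preserving completely positive map in every lane, and measures its message outputs in the computational basis.

The action is *Clifford* if this map is given by a circuit of $|0\rangle$ preparations, Clifford gates, computational measurements and discards. This covers GHZ states, stabilizer syndrome checks, and the Pauli gates proposed as an extension in [20].

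With Clifford actions, the abstract state is the joint state of one lane of all resources and messages, averaged over measurement outcomes. It is a mixed stabilizer state, so it can be updated in polynomial time [1]. A test takes its first branch exactly when its message is zero with certainty. By Lemma 14, this agrees with Section 3 when there are no gate actions. For other gates we use only the physical semantics.

## 5 Behavioral Refinement and Equivalence

**Definition 8 (Equivalence and Refinement).** We write $P\simeq_TQ$ if $\Pr_{\rm abs}[O,P]=\Pr_{\rm abs}[O,Q]$ for every observer making at most $T$ requests, and $P\simeq Q$ if this holds for all $T$. The *advantage* is

$$\mathrm{Adv}_{N,T}(P,Q)=\sup_{\mathcal E}\big|\Pr\nolimits_N[\mathcal E,P]-\Pr\nolimits_N[\mathcal E,Q]\big|,$$

over quantum environments making at most $T$ requests. Let $\mathcal T(P)$ be the set of traces that some observer produces with positive abstract probability. Then $P$ *refines* $Q$ if $\mathcal T(P)\subseteq\mathcal T(Q)$.

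Below, $P$ and $Q$ together use at most $k\ge1$ ports, the text of each has at most $s$ tests, and

$$B=k^T3^{s(T+1)}.$$

Gate actions are absent unless mentioned.

**Theorem 9 (Full Abstraction).**

1. If $P\simeq_TQ$, then $\mathrm{Adv}_{N,T}(P,Q)\le2B\,4^{-N}$ for every $N$.
2. Otherwise there are an observer $O$, with $T$ requests and size $O(T^2)$, and a constant $\delta>0$ such that for every $N$,
$$\big|\Pr\nolimits_N[O,P]-\Pr\nolimits_N[O,Q]\big|\ge\delta-2(s+1)(T+1)\,4^{-N}.$$
If $P$ and $Q$ have no coins, then $\delta=1$.

Thus the advantage between coin-free protocols tends to 0 or to 1. Such protocols may still use random measurement outcomes and secret keys.

**Theorem 10 (Exact Trace Refinement).** Let $\tau$ have length $T$. If $\tau\notin\mathcal T(P)$, every quantum environment produces $\tau$ with probability at most $3^{s(T+1)}4^{-N}$. If $\tau\in\mathcal T(P)$, some observer produces it with probability tending to a positive constant. Hence refinement is exactly inclusion of the traces attainable with non-vanishing probability.

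**Theorem 11 (Complexity).** For configurations without coins or replication, deciding $P\simeq Q$ is coNP-complete.

The bandwidth is not an input to this problem, so one check covers every $N$.

**Theorem 12 (Gate Extensions).**

1. If configurations and observers may use Clifford actions, Theorems 5, 9, 10 and 11 hold with $2^{-N}$ in place of $4^{-N}$, and with observers of size polynomial in $T$.
2. Let $P,Q$ use arbitrary gate actions, and fix $T$. Either $\mathrm{Adv}_{N,T}(P,Q)\le2B\gamma^N$ for some $\gamma<1$ and all $N$, or $\liminf_N\mathrm{Adv}_{N,T}(P,Q)>0$. If the gates have algebraic matrix entries, it is decidable which case holds.

The rate $4^{-N}$ is optimal, since a random guess achieves it in Example 7. The next theorem gives three further limits.

**Theorem 13 (Limits of the Abstraction).**

1. There are coin-free $P\simeq Q$ with $\mathrm{Adv}_{N,\,6N+3j+3}(P,Q)\ge1-2^{-j}$ for all $N,j\ge1$.
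2. There is a configuration with one coin in which observers are granted a port $\mathsf{win}$ with abstract probability at most $1/2$, while a quantum environment achieves $5/8$ at every bandwidth.
3. With bitwise AND as a gate action, there are coin-free $P,Q$ with $\mathrm{Adv}_{N,2}(P,Q)=1/4$ for every $N$.

Theorem 9 protects against $\varepsilon N$ requests for some $\varepsilon>0$ depending on $k$ and $s$. By part 1, this range is optimal up to the constant. Part 2 shows that with hidden coins the machine does not give optimal attack probabilities, although it still captures equivalence. Part 3 shows that the zero–one law can fail beyond Clifford actions. The proofs are in Appendices B.2–B.5.

## 6 Related Work

**Quantum Process Algebra.** The membranes, channel operations and bandwidth parameter come from the QAM [20]. DisQ [10] applies related ideas to distributed processors. CQP [15], qCCS [23] and lqCCS [9] have semantics based on quantum states. The work on lqCCS explains why schedulers must not inspect those states, a restriction we follow. BellKAT [8] is an algebra for the distribution of Bell pairs.

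**Stabilizer Verification.** Exact equivalence of stabilizer protocols of a given size is treated in [3, 19]. The closest technical work is by Boseley et al. [7]. They show that a Clifford prover is optimal against a non-adaptive Clifford verifier, using stabilizer projectors in the strategy formalism of [11, 16]. The one-lane case of Lemma 17 is a form of their result, which we reprove to obtain the formula we need. Their theorem concerns the maximum acceptance probability of one non-branching circuit. Ours compares two protocols that branch on $2N$-bit tests, which are not Clifford operations. The new steps are the triangularity of path observers (Lemma 18) and their definability from teleportation primitives (Lemma 16).

**Symbolic Protocol Analysis.** Soundness theorems for symbolic cryptography begin with Abadi and Rogaway [2], and Comon-Lundh and Cortier [13] treat equivalence under active attack. Classical programs with XOR and conditionals are analyzed uniformly in the word length in [4, 18]. Theorem 13(1) adapts a classical attack [5] and reflects a known obstruction to sound XOR [22]. Hirschi's model [17] handles per-qubit basis choices and classical cryptographic primitives, which our abstract semantics does not, but it has no soundness theorem.

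## 7 Conclusion and Future Work

A machine that only adds names and compares them with zero determines which teleportation-based protocols a quantum attacker can tell apart. Whenever a distinguishing attack with non-vanishing advantage exists, one can be written in the machine itself.

Our abstract semantics assumes noiseless operations applied lane by lane. Threshold tests and operations across lanes, such as privacy amplification, are left for future work. So is computing the limiting advantage in the presence of hidden coins.

## A Background: Bell States, Stabilizers and Strategies

**Bell States.** For $v\in(\mathbb F_2^2)^N$, let $W(v)=\bigotimes_jX^{v_{j1}}Z^{v_{j2}}$ and $\Phi_v=(W(v)\otimes I)\Phi_0$, where $\Phi_0$ consists of $N$ Bell pairs. The following standard facts hold up to phase.

- $\Phi_v$ is symmetric in its two ends, and applying $W(u)$ to either end gives $\Phi_{u+v}$.
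- Measuring a register together with one end of $\Phi_0$, with outcome $x$, transfers the register to the other end by the Kraus operator $2^{-N}W(x)$.
- Measuring one end of $\Phi_u$ together with one end of $\Phi_v$ gives a uniform outcome $x$ and leaves $\Phi_{u+v+x}$.

**Stabilizers.** A stabilizer group $S$ on $w$ qubits is an abelian group of Pauli operators that does not contain $-I$. Write $|S|=2^{\dim S}$. The projector $\Pi_S=|S|^{-1}\sum_{g\in S}g$ has trace $2^{w-\dim S}$. Expanding the sums gives

$$\operatorname{tr}(\Pi_S\Pi_{S'})=2^{w-\dim S-\dim S'+\dim(S\cap S')},\tag{1}$$

unless some $g\in S$ has $-g\in S'$, in which case the trace is zero. Clifford circuits with discards and postselected computational measurements produce nonnegative multiples of such projectors. Each postselection probability is zero or a power of $1/2$ [1].

**Strategies.** Fix a sequence of $m$ transfers, each an input or an output of a process. A sequential process with memory has an unnormalized Choi operator $J$ on the transferred systems. An environment, restricted to specified outcomes of its instruments, has an operator $E\ge0$ such that the joint probability is $\operatorname{tr}(EJ)$ [11, 16]. There are positive semidefinite operators $E_i$ on the first $i$ systems, with $E_0\le1$ and $E_m=E$, such that

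$$\operatorname{tr}_iE_i\le E_{i-1}\ \text{ at an input},\qquad E_i\le E_{i-1}\otimes I\ \text{ at an output}.\tag{2}$$

Indeed, take $E_i$ to be the transposed Choi operator of the environment up to transfer $i$, with its memory traced out, and include the final acceptance in $E_m$. The inequalities hold because its steps do not increase trace.

For Theorem 12(2) we also use [16, Theorem 9]. It states that the maximum probability of forcing an outcome with operator $J$ equals the least $\omega$ such that $J\le\omega R$ for the Choi operator $R$ of some trace-preserving sequential process. These operators $R$ are characterized by positivity and linear equations [16].

## B Theorem Proofs

We write $+$ for $\odot$ in calculations.

### B.1 No-cloning, Non-Relocation and Adequacy Proofs

Let $\sigma$ assign independent uniform values in $(\mathbb F_2^2)^N$ to the names, and extend it linearly to terms.

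**Lemma 14 (Pairing).** Consider a sequence of Cohere, Encode and Decode steps from the empty state, in which each encoded message is a sum of earlier decoding results. Let $K$ be the span of the decoded terms. The unconsumed resources form pairs, with contents $(t_j,t'_j)$, such that:

1. each $t_j+t'_j$ lies in $K$, and the $t_j$ are linearly independent modulo $K$;
2. the physical outcomes are jointly distributed as the $\sigma$-values of the decoded terms, and given these outcomes the state is $\bigotimes_j\Phi_{\sigma(t_j+t'_j)}$.

*Proof.* We use induction on the sequence. Both claims are symmetric in the two ends of a pair.

- Cohere adds a pair $(n,n)$ in state $\Phi_0$, with $n$ fresh.
- Encode adds an element of $K$ to one content, and shifts the Bell index by its value.
- Decoding both ends of a pair removes it and returns $t_j+t'_j\in K$. The physical outcome is its Bell index.
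- Decoding ends of different pairs returns, say, $t_1+t_2\notin K$. Its $\sigma$-value is uniform and independent of the earlier outcomes, as is the physical outcome. The remaining ends have Bell index $\sigma(t_1+t'_1)+\sigma(t_2+t'_2)+\sigma(t_1+t_2)=\sigma(t'_1+t'_2)$. The new span contains $t'_1+t'_2$, and $t'_1,t_3,t_4,\dots$ are independent modulo it. ∎

Every run with an observer gives such a sequence, because decoding is the only source of nonzero messages. Theorem 3 follows from part 1.

*Proof of Theorem 4.* By Theorem 3, the $j$ names give $j$ pairs with one end on each side. Decoding is local, so it creates a crossing pair only by destroying one. Only a Cohere step between the sides increases their number.

For the second bound, let $\pi$ be the linear projection that fixes the $j$ names and kills all others. It kills every name created with an end on the right. By induction, the image of every term on the right lies in the span of the images of the messages received from the left. That span contains $j$ independent names, so there are at least $j$ messages. ∎

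*Proof of Theorem 5.* Fix the random tape for the coins, and execute the steps of the abstract run physically, ignoring tests. The real run follows the abstract one exactly when every test has its abstract result. By Lemma 14, a zero term always evaluates to zero, and a nonzero term does so with probability $4^{-N}$. Take a union bound and average over the tape. ∎

### B.2 Full Abstraction and Refinement Proofs

Fix a trace $\tau$ and call its data transfers *events* $1,\dots,m$. Inputs and outputs are named from the configuration's side. In one lane, event $i$ carries $w_i$ qubits, where $w_i=1$ for a resource and $w_i=2$ for a message. Message inputs are measured on arrival. Let $w_{\rm in}$ and $w_{\rm out}$ be the totals over inputs and outputs.

A *path* $C$ on $\tau$ is a straight-line program consisting of these events, local actions, and assertions $\iota=\circ$. A failed assertion discards the run, and remaining data are traced out. Let $J_C$ be its Choi operator at bandwidth 1. A message vanishes exactly when it vanishes in every lane, so the operator at bandwidth $N$ is $J_C^{\otimes N}$.

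We may assume that an environment makes exactly $T$ requests, all to the $k$ ports. Other requests are always refused, and it can make dummy requests after deciding. Let $E_\tau$ be its operator for following $\tau$ and accepting.

**Lemma 15 (Path Expansion).** For each trace $\tau$ of length $T$ there is a finite family of paths with rational weights $\alpha_C$, independent of $N$ and $\mathcal E$, such that

$$\Pr\nolimits_N[\mathcal E,P]=\sum_\tau\sum_{C\text{ on }\tau}\alpha_C\operatorname{tr}(E_\tau J_C^{\otimes N}).\tag{3}$$

The sum of the $|\alpha_C|$ is at most $3^{s(T+1)}$ for each sequence of requests, and at most $B$ overall.

*Proof.* Fix the requests. Control then depends only on the results of coins and tests, so $P$ unfolds into a finite tree. Give the branches of a coin weights $p$ and $1-p$. Replace each test by three branches:

- assert $\iota=\circ$ and take the first continuation, with weight $1$;
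- take the second continuation without an assertion, with weight $1$;
- assert $\iota=\circ$ and take the second continuation, with weight $-1$.

Each leaf determines a trace, a path and a product of weights. Equation (3) follows by linearity from $[\iota\ne0]=1-[\iota=0]$. Each request spawns at most one process, so a run has at most $s(T+1)$ tests. By induction, a tree with at most $j$ tests per branch has total absolute weight at most $3^j$. ∎

For a stabilizer group $S$ on the events, let $S_{\le i}$ be the subgroup supported on the first $i$ events, and put

$$d_i(S)=\dim S_{\le i}-\dim S_{\le i-1}.$$

Let $\mathrm{in}(S)$ and $\mathrm{out}(S)$ be the sums of the $d_i(S)$ over inputs and over outputs. They add up to $\dim S$.

The *passive observer* keeps a *record* of each event. It stores every output. At a resource input it creates a channel, sends one end and keeps the other. At a message input it sends a fresh value and keeps a copy. Against $C$ at bandwidth 1, the records end in the subnormalized state $\rho_C=2^{-w_{\rm in}}J_C$. Put $p_C=\operatorname{tr}\rho_C$.

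Write $\langle O,D\rangle$ for the probability, at bandwidth 1, that the observer $O$ accepts and all assertions of the path $D$ hold.

**Lemma 16 (Path Observers).** For each path $C$, the state $\rho_C$ is a positive multiple of $\Pi_S$ for a stabilizer group $S=S_C$. There is an observer $O_C$ such that, for every path $D$ on $\tau$,

$$\langle O_C,D\rangle=2^{\mathrm{in}(S)}\operatorname{tr}(\Pi_S\rho_D).\tag{4}$$

This number is a power of $1/4$. The observer follows $\tau$, rejects on any other answer, and ends with at most $T$ tests, all of which must pass. Its size is $O(T^2)$.

*Proof.* Apply Lemma 14 to $C$ with the passive observer. Call *readings* the message records and the Bell indices of those final pairs whose two ends are both records. Every other resource record has its partner traced out, so it is maximally mixed given all outcomes.

The readings $y_1,\dots,y_r\in\mathbb F_2^2$ and the asserted messages are $\sigma$-values of terms. The assertions are homogeneous linear equations, so $p_C>0$. They treat the two bits of a lane identically and independently. Conditioned on the assertions, the readings are therefore uniform on

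$$\Big\{y:\ \sum_j\lambda_jy_j=0\text{ for all }\lambda\in L\Big\}$$

for some subspace $L\subseteq\mathbb F_2^r$. Hence $\rho_C$ is proportional to the projector onto these readings.

The two bits of reading $j$ are measured by commuting Pauli operators $g_j,g'_j$. These are $Z\otimes Z$ and $X\otimes X$ for a pair, and the two operators $Z$ for a message. The projector is thus $\Pi_S$ for

$$S=\Big\{\prod_jg_j^{\lambda_j}(g'_j)^{\lambda'_j}:\ \lambda,\lambda'\in L\Big\}.$$

Such a product acts nontrivially on every record of reading $j$ unless $\lambda_j=\lambda'_j=0$. Say that a reading is *completed* by the event that supplies its last record. Each event completes at most one reading. So $d_i(S)=2$ if event $i$ completes a reading that some relation in $L$ expresses as a sum $f$ of earlier readings, and $d_i(S)=0$ otherwise.

The observer $O_C$ acts like the passive one, but takes each reading as soon as it is completed, using Decode for a pair. At an input with $d_i(S)=2$, it forces the reading to be $f$:

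- At a message input, it sends $f$.
- At a resource input, it creates the channel and decodes the new record with its designated earlier record, obtaining $x$. It encodes $x\odot f$ into the outgoing end, sends that end, and uses $f$ as the reading.

Finally, it tests a basis of the relations $L$. The size bound follows.

In the resource case, each of the four outcomes $x$ gives the Kraus operator $\frac12W(x+f)W(x)$, which is $\frac12W(f)$ up to phase. In both cases, the forced step is therefore 4 times the passive step postselected on the reading $f$. This is an identity of completely positive maps, so it holds against any path $D$.

There are $\mathrm{in}(S)/2$ forced steps, and the final tests imply all their postselections. Measurements of records commute with the steps of $D$, so they can be postponed to the end. This proves (4).

By Lemma 14, $\langle O_C,D\rangle$ is the probability that $\sigma$ vanishes on a fixed set of terms. It equals $4^{-j}$, where $j$ is their rank. ∎

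Put $\omega_C=p_C\,2^{\mathrm{in}(S_C)}$. By (4), $\omega_C=\langle O_C,C\rangle$, so either $\omega_C=1$ or $\omega_C\le1/4$. Call $C$ *feasible* if $\omega_C=1$.

**Lemma 17 (Path Value; cf. [7]).** Every quantum environment satisfies $\operatorname{tr}(E_\tau J_C^{\otimes N})\le\omega_C^N$. If $C$ is feasible, $J_C$ is determined by $S_C$.

*Proof.* Let $S=S_C$, and let $\Pi_i$ be the projector of $S_{\le i}$ on the first $i$ events. Then

$$\Pi_i\le\Pi_{i-1}\otimes I,\qquad\operatorname{tr}_i\Pi_i=2^{w_i-d_i(S)}\Pi_{i-1}.$$

Put $z_i=\operatorname{tr}(E_i\Pi_i^{\otimes N})$, so that $z_0\le1$. At an input, the first relation and (2) give $z_i\le z_{i-1}$. At an output, (2) and the second relation give $z_i\le2^{(w_i-d_i(S))N}z_{i-1}$. Hence $z_m\le2^{(w_{\rm out}-\mathrm{out}(S))N}$. Comparing traces gives

$$J_C=p_C\,2^{\dim S-w_{\rm out}}\,\Pi_S=\omega_C\,2^{\mathrm{out}(S)-w_{\rm out}}\,\Pi_S.$$

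Both claims follow. ∎

Define the *height* $h(S)=\mathrm{out}(S)-\mathrm{in}(S)$.

**Lemma 18 (Triangularity).** If $\langle O_C,D\rangle=1$, then $D$ is feasible, and either $S_D=S_C$ or $h(S_D)>h(S_C)$.

*Proof.* Write $S=S_C$, $S'=S_D$ and $M=S\cap S'$. By (1) and (4),

$$1=\langle O_C,D\rangle=\omega_D\;2^{\mathrm{out}(M)-\mathrm{out}(S)}\;2^{\mathrm{in}(M)-\mathrm{in}(S')}.$$

The quotient $M_{\le i}/M_{\le i-1}$ embeds in the corresponding quotients of $S$ and $S'$. So $d_i(M)\le\min(d_i(S),d_i(S'))$. All three factors are thus at most 1, and each must equal 1. It follows that $D$ is feasible and

$$\mathrm{out}(S)=\mathrm{out}(M)\le\mathrm{out}(S'),\qquad\mathrm{in}(S')=\mathrm{in}(M)\le\mathrm{in}(S).$$

If either inequality is strict, then $h(S')>h(S)$. Otherwise $M$, $S$ and $S'$ have the same dimension, so they coincide. ∎

*Proof of Theorem 9.* Let $\beta_{\tau,S}$ be the total weight of the feasible paths on $\tau$ with group $S$ in the expansion of $P$, minus the same total for $Q$.

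Suppose every $\beta_{\tau,S}$ is zero. By Lemma 17, the feasible paths cancel exactly in the difference of the two sums (3). Every other path contributes at most $|\alpha_C|4^{-N}$ in absolute value. Hence $\mathrm{Adv}_{N,T}(P,Q)\le2B\,4^{-N}$. Letting $N\to\infty$ in Theorem 5 gives $P\simeq_TQ$.

Suppose instead that some $\beta_{\tau,S}$ is nonzero. Fix that $\tau$, and choose $S$ of maximum height with $\beta_{\tau,S}\ne0$. Let $O=O_C$ for a feasible path $C$ with group $S$.

The observer $O$ accepts only on $\tau$, and only if its tests pass in every lane. A path $D$ on $\tau$ therefore contributes $\alpha_D\langle O,D\rangle^N$ to (3). As $N\to\infty$, only the paths with $\langle O,D\rangle=1$ survive. They are feasible, and by Lemma 17 the survival of a feasible path depends only on its group. The group $S$ survives. By Lemma 18, any other surviving group is higher, so its coefficient is zero. With Theorem 5, we obtain

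$$\Pr\nolimits_{\rm abs}[O,P]-\Pr\nolimits_{\rm abs}[O,Q]=\beta_{\tau,S}\ne0.$$

Thus $P\not\simeq_TQ$. Put $\delta=|\beta_{\tau,S}|$. Each run has at most $s(T+1)+T$ tests, so Theorem 5 gives the stated error. Without coins, both abstract probabilities are 0 or 1, so $\delta=1$.

The two cases are exhaustive. The first implies $P\simeq_TQ$ and the second its negation, which proves both parts. ∎

*Proof of Theorem 10.* Apply the same argument to $\tau$, with $\beta_{\tau,S}$ the total weight for $P$ alone. If some coefficient is nonzero, an observer that accepts only on $\tau$ has nonzero abstract acceptance probability, so $\tau\in\mathcal T(P)$. Thus for $\tau\notin\mathcal T(P)$ the feasible paths cancel, and Lemmas 15 and 17 give the bound. For $\tau\in\mathcal T(P)$, use Theorem 5. ∎

### B.3 Complexity Proof

*Proof of Theorem 11.* Let $P$ and $Q$ have size at most $n$, so that each grants at most $n$ requests. Refusals change nothing, so an observer need not repeat a refused request before the next grant. Hence $T=(k+1)(n+1)$ requests suffice to distinguish them. By Theorem 9, inequivalence then has a witness observer of polynomial size. Its two abstract runs take polynomial time. So equivalence is in coNP.

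For hardness, take a 3-CNF formula. One membrane inputs a message for each variable. Over private channels, it sends the relevant three messages to one membrane per clause. That membrane reads $x=\circ$ as "true", and uses three nested tests to acknowledge exactly when its clause is satisfied. After all acknowledgements, the first membrane offers $\mathsf{win}$.

Let $P$ be this configuration and $Q$ the same without $\mathsf{win}$. An observer realizes any assignment by sending $\circ$ or fresh values. So $P\simeq Q$ exactly when the formula is unsatisfiable. ∎

### B.4 Gate Extension Proofs

Lemma 15 holds for all gate actions, since they act lane by lane.

*Proof of Theorem 12(1).* Along a straight-line run the lanes are independent. A message that is not surely zero vanishes with probability at most $1/2$ in each lane. This gives Theorem 5 with $2^{-N}$.

Discard paths with $J_C=0$. For the others, $\rho_C$ is a positive multiple of a stabilizer projector $\Pi_S$. We construct a Clifford observer satisfying (4), described on one lane.

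The observer stores each output as a record. At input $i$, it prepares a maximally entangled state of a record and an outgoing system, each of $w_i$ qubits. On the records, it measures operators $g_1,\dots,g_d$ that form a basis of $S_{\le i}$ modulo $S_{\le i-1}$.

The restrictions of the $g_j$ to record $i$ are independent up to phase. So there are Pauli operators $u_j$ on that record such that $u_j$ anticommutes with $g_j$ and commutes with the other basis elements. For each $g_j$ with outcome $-1$, the observer applies $u_j$ to the record and its complex conjugate $\bar u_j$ to the outgoing system. It then sends that system, measuring it first if it is a message. At the end it measures generators of $S$ and tests that all outcomes are $+1$. There are at most $2T$ outcomes, which fit in $T$ messages.

Let $F_b$ be the projector for outcome $b$ at input $i$, let $u$ be the resulting correction, and let $\Phi$ be the maximally entangled state. For any state $\psi$ of the other systems,

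$$(u\otimes\bar u)F_b(\psi\otimes\Phi)=F_0(u\otimes\bar u)(\psi\otimes\Phi)=F_0(\psi\otimes\Phi),$$

where $0$ is the outcome with all signs $+1$. So the step is $2^{d_i(S)}$ times the passive step postselected by $F_0$. These projectors act only on records and are absorbed by the final $\Pi_S$. This gives (4).

The value in (4) is zero or a power of $1/2$, and the observer has polynomial size. The rest of B.2 and B.3 applies with $1/2$ in place of $1/4$. ∎

*Proof of Theorem 12(2).* Now let $\omega_C$ be the maximum probability with which a one-lane environment makes the assertions of $C$ hold. By [16, Theorem 9], $J_C\le\omega_CR$ for a trace-preserving process $R$. Then $J_C^{\otimes N}\le\omega_C^NR^{\otimes N}$, so $\operatorname{tr}(E_\tau J_C^{\otimes N})\le\omega_C^N$.

Let $\gamma<1$ bound the finitely many values $\omega_C$ that are below 1. Group the paths with $\omega_C=1$ by trace and by operator $J_C$, and define weight differences $\beta$ as before. If all of them vanish, the advantage is at most $2B\gamma^N$.

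Otherwise fix a trace with a nonzero difference. Let $J_1,\dots,J_r$ be the distinct operators on it with differences $\beta_j\ne0$. They all have value 1, so no two are proportional. For each $j\ne i$, choose a linear functional that kills $J_j$ but not $J_i$. The tensor product of these $r-1$ functionals and the trace kills every $J_j^{\otimes r}$ except $J_i^{\otimes r}$. So the $J_j^{\otimes r}$ are linearly independent.

Choose a one-lane environment $E$ with $\operatorname{tr}(EJ_1)=1$. The Hermitian operator

$$\Delta=\sum_{j:\ \operatorname{tr}(EJ_j)=1}\beta_jJ_j^{\otimes r}$$

is nonzero, so $\langle v|\Delta|v\rangle\ne0$ for some unit vector $v$.

Let the environment follow the trace, act passively on $r$ lanes, and run $E$ on each remaining lane. It accepts if all copies of $E$ accept and the passive records pass the projection onto $v$. By (3), its advantage tends to $2^{-rw_{\rm in}}|\langle v|\Delta|v\rangle|>0$.

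With algebraic entries, the operators $J_C$ can be computed and compared. The condition $\omega_C<1$ says that $J_C\le\omega R$ for some $\omega<1$ and some trace-preserving process $R$. This is a first-order statement over the reals, so it is decidable by Tarski's theorem. Hence all the $\beta$ are computable. ∎

### B.5 Proofs of the Limits

*Proof of Theorem 13(1).* Let $P$ consist of three membranes with processes

$$
\begin{aligned}
&\mathsf{fresh}\ z.\ \mathsf{target}!z.\ a!z.0,\\
&!\mathsf{new}.\ \mathsf{fresh}\ x.\ \mathsf{show}!x.\,\big(\mathsf{keep}.\,a?(y).\,a!(x\odot y).0+\mathsf{drop}.0\big),\\
&\mathsf{stop}.\,a?(y).\ \mathsf{if}\ y=\circ\ \mathsf{then}\ \mathsf{win}.0.
\end{aligned}
$$

Let $Q$ have $0$ in place of $\mathsf{win}.0$. Every term sent on $a$ contains the names of $z$, so the test always fails and $P\simeq Q$.

Physically, read $z$ and then $2N+j$ values $x$. By a union bound over nonzero linear functionals, these values span $\mathbb F_2^{2N}$ except with probability at most $2^{-j}$. Keep a subset that sums to $z$, drop the rest, and request $\mathsf{stop}$ and $\mathsf{win}$. This takes $6N+3j+3$ requests. ∎

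*Proof of Theorem 13(2).* We adapt the Elitzur–Vaidman bomb test [14]. The process inputs resources $c,d$ and then tosses a fair coin.

- As a *dud*, it outputs $c,d$, inputs a message $z$, and offers $\mathsf{win}$ exactly when $z=\circ$.
- As a *bomb*, it decodes $c,d$ and stops unless the result is $\circ$. If it continues, it outputs both ends of a new channel, inputs $z$, and offers $\mathsf{win}$ exactly when $z\ne\circ$.

An observer that supplies different terms loses against the bomb. Suppose it supplies the same term $t$ twice. By Lemma 14, $t$ lies outside the span of the terms it still holds. Replacing $t$ by a fresh name therefore changes no later linear relation. So $z=\circ$ has the same truth value in both cases, and the observer wins at most one of them.

A quantum environment sends $\psi=(\Phi_0+\Phi_v)/\sqrt2$ with $v\ne0$, and measures whether the returned state is $\psi$. It sends $z=0$ exactly when it is. It always wins against the dud, and wins against the bomb with probability $\frac12\cdot\frac12$. The total is $5/8$. ∎

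*Proof of Theorem 13(3).* Let $P$ input $x$, generate a fresh $z$, and offer $\mathsf{out}!z$ exactly when $x\wedge z=0$. Let $Q$ do the same but output an independent fresh value.

If $x$ has Hamming weight $j$, both offer the output with probability $2^{-j}$. The output of $P$ is then uniform on a subspace of codimension $j$, while that of $Q$ is uniform on all messages. The best advantage for this $x$ is the total variation distance $2^{-j}(1-2^{-j})$. Since $x$ is classical, the overall advantage is the maximum over $j$, which is $1/4$ at $j=1$. ∎
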